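# A short proof of the Kamenskii–Makarenkov–Nistri degree formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Makarenkov's thesis computes the topological degree of the periodic problem for $\dot x=f(x)+\varepsilon g(t,x,\varepsilon)$ on a domain whose boundary meets limit cycles of $\dot x=f(x)$. We give a short proof. One homotopy replaces the forcing by a small displacement along $f$. The resulting equation can be solved exactly near the cycles, and the formula is a count of its solutions. We also prove the two substantial results that the original proof quotes, Malkin's necessary condition and the Capietto–Mawhin–Zanolin theorem. The finiteness hypothesis of the original statement turns out to be unnecessary.

## 1. The theorem

Consider
$$\dot x=f(x)+\varepsilon g(t,x,\varepsilon),\qquad x\in\mathbb R^n,\quad 0\le\varepsilon\le1, \tag{1}$$
where $f$ is $C^1$ and $g$ is $T$-periodic in $t$. The thesis [M] takes $g$ continuous. As in the journal version [KMN], we allow any Carathéodory function: $g$ is measurable in $t$, continuous in $(x,\varepsilon)$, and bounded on bounded sets by an integrable function of $t$. Solutions of $\dot x=f(x)$ are called *unperturbed*.

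Let $X=C([0,T],\mathbb R^n)$, and identify $\mathbb R^n$ with the constant functions. The $T$-periodic solutions of (1) are the fixed points of the completely continuous operator
$$(Q_\varepsilon y)(t)=y(T)+\int_0^t\bigl[f(y(s))+\varepsilon g(s,y(s),\varepsilon)\bigr]\,ds .$$

A *simple cycle* is a nonconstant $T$-periodic unperturbed solution $x$ for which $1$ is an algebraically simple multiplier of $\dot u=f'(x(t))u$ over $[0,T]$. The period $T$ need not be minimal. Let $\beta(x)$ be the number of real multipliers greater than $1$, counted with multiplicity. The shifts $x_\theta=x(\cdot+\theta)$ are simple cycles with the same multipliers.

Left and right eigenvectors of a simple eigenvalue are not orthogonal. Hence $\dot z=-f'(x(t))^{\top}z$ has a unique $T$-periodic solution $z$ with $\langle z,\dot x\rangle\equiv1$. *Malkin's function* [Ma] is the continuous $T$-periodic function
$$M_x(\theta)=\int_0^T\langle z(t+\theta),\,g(t,x(t+\theta),0)\rangle\,dt .$$
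It satisfies $M_x(\theta)=M_{x_\theta}(0)$, and it agrees with the function in [M] up to a positive factor.

We treat two settings together.

**(A) The integral operator.** Let $W\subset X$ be bounded and open. Let $\mathfrak S$ be the set of $T$-periodic unperturbed solutions in $\partial W$. Let $U$ be the set of initial values of all unperturbed solutions, periodic or not, that belong to $W$. Put $d_\varepsilon=\deg(I-Q_\varepsilon,W)$.

**(B) The Poincaré map.** Let $U\subset\mathbb R^n$ be bounded and open. Assume that for $\xi\in\overline U$ and $\varepsilon\in[0,1]$, the solution of (1) starting at $\xi$ is unique and exists on $[0,T]$. It then depends continuously on $(\xi,\varepsilon)$; write $P_\varepsilon\xi$ for its value at $T$. Let $\mathfrak S$ be the set of $T$-periodic unperturbed solutions starting on $\partial U$. Put $d_\varepsilon=\deg(I-P_\varepsilon,U)$.

**Theorem.** *In either setting, suppose that every $x\in\mathfrak S$ is a simple cycle with $M_x(0)\ne0$. Then for all sufficiently small $\varepsilon>0$ the degree $d_\varepsilon$ is defined, and*
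$$d_\varepsilon=(-1)^n\deg(f,U)-\sum_x(-1)^{\beta(x)}\deg\bigl(M_x,(0,\theta_x)\bigr). \tag{2}$$
*The sum runs over those $x\in\mathfrak S$ for which there is $\theta_x\in(0,T)$ with $x((0,\theta_x))\subset U$ and $x(\theta_x)\notin U$. Only finitely many terms are nonzero. In setting (A), $\deg(f,U)=\deg(f,W\cap\mathbb R^n)$.*

In (A), we have $x(\theta)\in U$ if and only if $x_\theta\in W$, so $\theta_x$ is the number called $\min\Theta_W(x)$ in [M]. Thus, when $\mathfrak S$ is finite:

- Case (A) is Theorem 1.2 of [M], which is also the main theorem of [KMN].
- Case (A) with $W=\{y:\varphi_{-t}y(t)\in U\text{ for all }t\}$, where $\varphi$ is the flow of $f$, is Theorem 1.3 of [M].
- Case (B) is Theorem 1.4 of [M].

## 2. Earlier proofs, and what is new

The only proof of (2) that I know is the one in [M, KMN]. It has three main ingredients.

1. A degree computation in thin tubes around arcs of a cycle [M, Theorem 1.1]. This is the bulk of the proof. It uses Floquet coordinates and a long chain of estimates coupling the tube radius $\delta$ to $\varepsilon\le\delta^{1+\alpha}$.
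2. Malkin's necessary condition for bifurcation, which is quoted.
3. The case $\mathfrak S=\emptyset$, which is also quoted. This is the theorem of Capietto, Mawhin and Zanolin [CMZ], whose proof uses the Kupka–Smale theorem. Bartsch and Mawhin [BM] gave another proof using the degree theory of $S^1$-equivariant maps.

Makarenkov and Ortega [MO] later gave a shorter local computation for an attracting cycle, smooth data and an isolated zero of $M_x$. It uses Taylor expansions in tubes of radius $\varepsilon^{2/3}$.

The new step here is to deform the problem, **on the given domain**, to the map
$$\xi\longmapsto \xi-\varphi_T\xi-\varepsilon\,m(\xi)f(\xi),$$
where $m$ is a scalar polynomial. Near the cycles, the zeros of this map are exactly the zeros of $m$ on the cycles, and its derivative there is block triangular. This removes ingredient 1: there are no shrinking tubes, Floquet representations or asymptotic estimates. The same argument covers both settings and allows $\mathfrak S$ to be infinite.

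Several ideas are borrowed. A comparison map that slides along the cycle already occurs in [M, KMN], where it is built from the linearized flow in tube coordinates. Lemma 1 adapts the rank argument and the coordinates of [MO]; treating the forcing as a free parameter removes all smoothness requirements on $g$. Lemma 2 is a form of Krasnosel'skii's relatedness principle [KZ]. Lemma 3 is the theorem of [CMZ]. We prove it by the orbit count behind the mod $p$ theorem of Zabreiko–Krasnosel'skii [ZK] and Steinlein [S]. None of these results is assumed.

Besides basic ODE theory, we use only the following textbook tools.

- The implicit function theorem, the Fredholm alternative and Weierstrass approximation.
- Sard's theorem and its parametric form [GP, Ch. 2, §3]: if $0$ is a regular value of a smooth finite-dimensional map $\Phi(\xi,q)$, then it is a regular value of $\Phi(\cdot,q)$ for almost every $q$.
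- The basic properties of the degree [LS, KZ]. These include homotopy invariance on a bounded open subset of $[0,1]\times X$, and reduction: $\deg(I-K,W)=\deg((I-K)|_{\mathbb R^n},W\cap\mathbb R^n)$ when $K$ takes values in $\mathbb R^n$.

## 3. Three lemmas

All the functions occurring in the theorem take values in a fixed ball. Multiplying $f$ by a cutoff equal to $1$ on a larger ball, we may assume that $f$ has compact support.

Let $\varphi_t$ be the flow of $f$ and put $P=\varphi_T$. Write $\varphi_\bullet\xi\in X$ for the unperturbed solution starting at $\xi$. Put
$$F=I-Q_0,\qquad G(y,\varepsilon)(t)=\int_0^t g(s,y(s),\varepsilon)\,ds .$$
Then $F$ is $C^1$, $G$ is completely continuous, and $I-Q_\varepsilon=F-\varepsilon G(\cdot,\varepsilon)$. Every solution $y$ of (1) on $[0,T]$ satisfies
$$y-Q_\varepsilon y=y(0)-y(T).\qquad\text{In particular,}\quad F(\varphi_\bullet\xi)=\xi-P\xi. \tag{3}$$

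For a simple cycle $x$, define a bounded linear functional on $X$ by
$$\ell_x(h)=\langle z(T),h(T)\rangle-\int_0^T\langle\dot z,h\rangle\,dt .$$
For absolutely continuous $h$, this equals $\langle z(0),h(0)\rangle+\int_0^T\langle z,\dot h\rangle\,dt$. Therefore
$$\ell_x\bigl(G(x,0)\bigr)=M_x(0),\qquad \ell_x\bigl(f(x(0))\bigr)=1. \tag{4}$$

**Lemma 1.** *Let $x$ be a simple cycle, and let $h_0\in X$ satisfy $\ell_x(h_0)\ne0$. If $(y,c,h)\in X\times\mathbb R\times X$ is close enough to $(x,0,h_0)$ and $F(y)=ch$, then $c=0$ and $y$ is a shift of $x$.*

*Proof.* The operator $L=F'(x)$ is given by
$$(Lu)(t)=u(t)-u(T)-\int_0^tf'(x)u\,ds .$$
Its kernel consists of the $T$-periodic solutions of the variational equation, so it is $\mathbb R\dot x$. Since $I-L$ is compact, the range of $L$ has codimension one. For $u\in C^1$,
$$\ell_x(Lu)=\langle z(0),u(0)-u(T)\rangle+\int_0^T\frac{d}{dt}\langle z,u\rangle\,dt=0 .$$
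By density $\ell_x\circ L=0$, so $h_0$ is not in the range of $L$.

Let $E$ be a closed complement of $\mathbb R\dot x$ in $X$. By the inverse function theorem, every $y$ near $x$ has the form $x_\theta+v$ with $\theta\in\mathbb R$ and $v\in E$ small. Regard
$$F(x_\theta+v)-ch=0$$
as an equation for $(v,c)$ near $(0,0)$, with parameters $(\theta,h)$ near $(0,h_0)$. Its linearization $(v,c)\mapsto Lv-ch_0$ is an isomorphism $E\times\mathbb R\to X$. By the implicit function theorem, the small solution is unique. But $(v,c)=(0,0)$ is a solution for every $(\theta,h)$. ∎

**Lemma 2.** *Let $W\subset X$ be bounded and open, and let $U=\{\xi:\varphi_\bullet\xi\in W\}$. Let $k:\mathbb R^n\to\mathbb R^n$ be continuous. If $H(y)=F(y)-k(y(0))$ has no zero on $\partial W$, then*
$$\deg(H,W)=\deg(I-P-k,U).$$

*Proof.* For $u\in X$ and $\lambda\in[0,1]$, let $S_\lambda u$ be the solution $y$ of
$$y(t)=u(t)+\lambda\int_0^tf(y)\,ds .$$
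Since $f$ is globally Lipschitz, $(\lambda,u)\mapsto(\lambda,S_\lambda u)$ is a homeomorphism of $[0,1]\times X$. Thus $\mathcal O=\{(\lambda,u):S_\lambda u\in W\}$ is open, and it is bounded because $f$ is bounded. The homotopy
$$H(S_\lambda u)=u-(S_\lambda u)(T)-k(u(0))-(1-\lambda)\int_0^{\bullet}f(S_\lambda u)\,ds$$
is a compact perturbation of the identity with no zero on $\partial\mathcal O$.

At $\lambda=0$ it is $H$ on $W$. At $\lambda=1$ it differs from the identity by a map into $\mathbb R^n$, so we may restrict to constants $u=\xi$. Since $S_1\xi=\varphi_\bullet\xi$, the restriction is $I-P-k$ on $U$. ∎

**Lemma 3.** *If $D\subset\mathbb R^n$ is bounded and open and $P$ has no fixed point on $\partial D$, then $\deg(I-P,D)=\deg(-f,D)$.*

*Proof.* We have $f\neq0$ on $\partial D$, and $(I-\varphi_t)/t\to-f$ uniformly as $t\downarrow0$. Hence $\deg(I-\varphi_{T/p},D)=\deg(-f,D)$ for all large $p$. It therefore suffices to prove, for every odd prime $p$, that
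$$\deg(I-P,D)\equiv\deg(I-\varphi_{T/p},D)\pmod p. \tag{5}$$

Let $\psi$ be a smooth map sufficiently close to $\varphi_{T/p}$, uniformly on a large ball. The two degrees in (5) then equal $\deg(I-\psi^p,D)$ and $\deg(I-\psi,D)$. Moreover, $\psi$ maps $Z=\{\xi\in\overline D:\psi^p\xi=\xi\}$ into $D$, and hence into $Z$. Otherwise, in the limit, we would get a fixed point $\xi\in\overline D$ of $P$ with $\varphi_{T/p}\xi\notin D$. Its orbit, which consists of fixed points of $P$, would meet $\partial D$.

*The count.* Suppose that $0$ is a regular value of $I-\psi^p$ on $D$. The finite set $Z$ splits into fixed points of $\psi$ and orbits of length $p$.

Along an orbit of length $p$, the matrices $(\psi^p)'$ are cyclic rearrangements of one product, so they have the same characteristic polynomial. Such an orbit contributes $\pm p$ to $\deg(I-\psi^p,D)$.

At a fixed point of $\psi$, with $J=\psi'(\xi)$, we have
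$$\det(I-J^p)=\det(I-J)\prod_{j=1}^{(p-1)/2}\bigl|\det(I-e^{2\pi ij/p}J)\bigr|^2 .$$
So this point contributes equally to both degrees, and (5) follows.

*Arranging regularity.* Start with $\psi=I+sv$, where $s$ is near $1$ and $v$ is a smooth approximation of $\varphi_{T/p}-I$ having $0$ as a regular value. The fixed points of $\psi$ in $\overline D$ are the finitely many zeros of $v$ there. At these points the eigenvalues of $\psi'$ are $1+s\nu$, where $\nu\ne0$ is an eigenvalue of $v'$. By avoiding finitely many $s$, we ensure that none of them is a $p$th root of unity.

Let $q$ range over the polynomial maps $\mathbb R^n\to\mathbb R^n$ of degree less than $p$, and put
$$\Phi(\xi,q)=\xi-(\psi+q)^p(\xi).$$
The derivative of $\Phi$ is onto at every zero $(\xi,0)$ with $\xi\in\overline D$:

- If $\psi\xi=\xi$, then $\partial_\xi\Phi$ is invertible by the choice of $s$.
- Otherwise the points $\xi,\psi\xi,\dots,\psi^{p-1}\xi$ are distinct. Given $w\in\mathbb R^n$, interpolation provides a $q$ equal to $w$ at the last point and to $0$ at the others. Then $\Phi(\xi,tq)=-tw$ for all $t$.

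By compactness, $0$ is a regular value of $\Phi$ on $D\times\{\|q\|<r\}$ for some $r>0$. The parametric Sard theorem gives arbitrarily small $q$ for which $\psi+q$ has the required regularity. ∎

## 4. Proof of the theorem

In both settings $U$ is bounded and open, $\mathfrak S$ is compact, and
$$\xi\in\partial U,\ P\xi=\xi\ \Longrightarrow\ \varphi_\bullet\xi\in\mathfrak S;\qquad\qquad x\in\mathfrak S\ \Longrightarrow\ x(0)\notin U. \tag{6}$$
In (A) this holds because $U$ is the preimage of $W$ under the continuous map $\xi\mapsto\varphi_\bullet\xi$.

In (A), the sets $U$ and $W\cap\mathbb R^n$ contain the same zeros of $f$. Neither has a zero of $f$ on its boundary, since $\mathfrak S$ contains no constants. Excision gives $\deg(f,U)=\deg(f,W\cap\mathbb R^n)$.

### Step 1. Choice of $m$

By Lemma 1 with $c=0$ and $h=h_0=f(x(0))$, every $T$-periodic unperturbed solution near a simple cycle $x$ is a shift of $x$. Since $\mathfrak S$ is compact, its elements trace out finitely many closed orbits. Let $\Gamma\subset\mathbb R^n$ be their union.

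The rule $x(\theta)\mapsto M_x(\theta)$ defines a continuous function on $\Gamma$. It does not vanish on the compact set $\{x(0):x\in\mathfrak S\}$. A sufficiently close polynomial approximation $m$ therefore satisfies
$$m(x(0))\,M_x(0)>0\qquad\text{for all }x\in\mathfrak S. \tag{7}$$
By Sard's theorem, we may add a small constant to $m$ so that, in addition, the functions $m\circ x$ for $x\in\mathfrak S$ have only simple zeros. In particular, $m$ has finitely many zeros on $\Gamma$. Put
$$\Psi=I-P-\varepsilon\,mf .$$

### Step 2. For small $\varepsilon>0$, $d_\varepsilon$ is defined and equals $\deg(\Psi,U)$

For $\lambda\in[0,1]$, consider the homotopy
$$\begin{aligned}
&\text{(A)}\qquad y\mapsto y-Q_{\lambda\varepsilon}y-(1-\lambda)\varepsilon\,(mf)(y(0)) &&\text{on }\overline W,\\
&\text{(B)}\qquad \xi\mapsto \xi-P_{\lambda\varepsilon}\xi-(1-\lambda)\varepsilon\,(mf)(\xi) &&\text{on }\overline U .
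\end{aligned}$$
It suffices to show that it has no zero on the boundary when $\varepsilon>0$ is small. Its degree is then $d_\varepsilon$ at $\lambda=1$ and $\deg(\Psi,U)$ at $\lambda=0$, where in case (A) we use Lemma 2.

A boundary zero gives a solution $y$ of
$$F(y)=\varepsilon h,\qquad h=\lambda\,G(y,\lambda\varepsilon)+(1-\lambda)(mf)(y(0)).$$
In (A), $y$ is the zero itself. In (B), it is the solution of (1) with parameter $\lambda\varepsilon$ that starts at $\xi$; see (3).

Suppose that such zeros exist along a sequence $\varepsilon\downarrow0$. Passing to a subsequence, $\lambda\to\lambda_0$ and $y\to x\in\mathfrak S$. This follows from the compactness of $Q_0$ in (A), and from continuous dependence in (B). Then $h$ converges to some $h_0$, and by (4) and (7),
$$\ell_x(h_0)=\lambda_0M_x(0)+(1-\lambda_0)\,m(x(0))\ne0 .$$
Lemma 1 forces $\varepsilon=0$ far along the sequence, a contradiction.

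### Step 3. The zeros of $\Psi$

At each $\xi_0\in\Gamma$, apply Lemma 1 with
$$x=\varphi_\bullet\xi_0,\qquad h_0=f(\xi_0),\qquad y=\varphi_\bullet\xi,\qquad h=f(\xi).$$
By (3), (4) and compactness, there are $c_0>0$ and a bounded open set $N\supset\Gamma$ such that
$$\xi\in\overline N,\quad |c|\le c_0,\quad \xi-P\xi=cf(\xi)\qquad\Longrightarrow\qquad c=0\ \text{ and }\ \xi\in\Gamma. \tag{8}$$
Take $c=\varepsilon m(\xi)$. For small $\varepsilon>0$, it follows that *the zeros of $\Psi$ in $\overline N$ are exactly the zeros of $m$ on $\Gamma$.* With $D=U\setminus\overline N$, additivity gives
$$\deg(\Psi,U)=\deg(\Psi,D)+\deg(\Psi,U\cap N).$$

By (6) and (8), every fixed point of $P$ in $\partial U\cup\overline N$ lies on $\Gamma$. Hence $P$ has no fixed point on $\partial D$, and $f$ has no zero in $\overline U\setminus D$. For small $\varepsilon$, Lemma 3 and excision give
$$\deg(\Psi,D)=\deg(I-P,D)=\deg(-f,D)=(-1)^n\deg(f,U).$$
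This is the first term of (2).

### Step 4. The count on $\Gamma$

Let $\xi=x(\theta)\in\Gamma$ be a zero of $m$. Then
$$\Psi'(\xi)w=(I-P'(\xi))w-\varepsilon\,(m'(\xi)w)\,f(\xi).$$
Since $P'(\xi)f(\xi)=f(\xi)$, the vector $f(\xi)$ is an eigenvector of $\Psi'(\xi)$ with eigenvalue $-\varepsilon(m\circ x)'(\theta)$. On the quotient $\mathbb R^n/\mathbb Rf(\xi)$, the maps induced by $\Psi'(\xi)$ and $I-P'(\xi)$ agree. Therefore
$$\det\Psi'(\xi)=-\varepsilon\,(m\circ x)'(\theta)\prod_{\rho\ne1}(1-\rho),$$
where $\rho$ runs over the other $n-1$ multipliers of $x$. Nonreal multipliers come in conjugate pairs, so the product has sign $(-1)^{\beta(x)}$. The index of $\xi$ is thus
$$-(-1)^{\beta(x)}\operatorname{sign}\,(m\circ x)'(\theta).$$

By (6), no orbit in $\Gamma$ lies entirely in $U$. So each component of $\Gamma\cap U$ is an arc $x((0,\tau))$, traversed once, with $0<\tau\le T$ and both endpoints on $\partial U$. Again by (6), $x$ and $x_\tau$ belong to $\mathfrak S$. By (7), $m\circ x$ and $M_x$ have the same sign at $0$ and the same sign at $\tau$. The indices on this arc therefore add up to
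$$-(-1)^{\beta(x)}\deg\bigl(m\circ x,(0,\tau)\bigr)=-(-1)^{\beta(x)}\deg\bigl(M_x,(0,\tau)\bigr).$$

This vanishes if $\tau=T$, by periodicity. It also vanishes on all but finitely many arcs, because $m$ has finitely many zeros on $\Gamma$. The arcs with $\tau<T$ correspond bijectively to the terms of the sum in (2), with $\tau=\theta_x$. Hence $\deg(\Psi,U\cap N)$ is the second term of (2), and the theorem is proved. ∎

## References

[BM] T. Bartsch, J. Mawhin, The Leray–Schauder degree of $S^1$-equivariant operators associated to autonomous neutral equations in spaces of periodic functions, *J. Differential Equations* 92 (1991), 90–99.

[CMZ] A. Capietto, J. Mawhin, F. Zanolin, Continuation theorems for periodic perturbations of autonomous systems, *Trans. Amer. Math. Soc.* 329 (1992), 41–72.

[GP] V. Guillemin, A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[KMN] M. Kamenskii, O. Makarenkov, P. Nistri, A continuation principle for a class of periodically perturbed autonomous systems, *Math. Nachr.* 281 (2008), 42–61; arXiv:0709.4677.

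[KZ] M. A. Krasnosel'skii, P. P. Zabreiko, *Geometrical Methods of Nonlinear Analysis*, Springer, 1984.

[LS] J. Leray, J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934), 45–78.

[M] O. Yu. Makarenkov, *Methods of topological degree theory in I. G. Malkin–V. K. Melnikov's problems for periodically perturbed systems* (in Russian), thesis, Voronezh, 2006; arXiv:0710.0060.

[Ma] I. G. Malkin, On Poincaré's theory of periodic solutions (in Russian), *Prikl. Mat. Mekh.* 13 (1949), 633–646.

[MO] O. Makarenkov, R. Ortega, Asymptotic stability of forced oscillations emanating from a limit cycle, *J. Differential Equations* 250 (2011), 39–52; arXiv:0909.4366.

[S] H. Steinlein, Ein Satz über den Leray–Schauderschen Abbildungsgrad, *Math. Z.* 126 (1972), 176–208.

[ZK] P. P. Zabreiko, M. A. Krasnosel'skii, Iterations of operators and fixed points (in Russian), *Dokl. Akad. Nauk SSSR* 196 (1971), 1006–1009.
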